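\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\bone}{\bm{1}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
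\newcommand{\bz}{\bm{z}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}

\begin{document}

\title[The spectral representation via fractional moments]{Multivariate generalized Pareto distributions: the spectral representation via fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standardized multivariate generalized Pareto distributions are exactly the laws of sums $\bS + E$, where $\bS$ is a spectral random vector, unique in distribution, and $E$ is an independent unit exponential variable. We give a short proof of this theorem of Rootz\'en, Segers and Wadsworth, starting from the definition of max-stability. The spectral vector is obtained by weighting the direction of a max-stable vector by the $p$-th power of its largest component and letting $p$ increase to one. The only tool is the compactness of the set of probability measures on a compact set. The Pickands--de Haan--Resnick representation, on which the original proof rests, comes out as a consequence.
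\end{abstract}

\maketitle

\section{Introduction}

Every univariate generalized Pareto (GP) variable is an increasing function of a unit exponential variable $E$. This one fact accounts for most of the properties of the family.

In higher dimensions, GP distributions are defined indirectly, by a formula involving a max-stable distribution \citep{RT}. The formula does not reveal how to construct a random vector with the required law. This is settled by the representation theorem of \citet[Theorems~4.3 and~4.4]{RSW}: after marginal standardization, the GP vectors are precisely the sums $\bS + E$, where $\bS$ is independent of $E$ and has largest component zero. The result is basic enough for \citet{NS} to adopt it as their definition.

The substance of the theorem is the existence of $\bS$. \citet{RSW} deduce it from the spectral representation of max-stable laws \citep{dHR, Pickands}, which they cite. The standard proof of that representation passes through max-infinite divisibility, the construction of an infinite exponent measure, and the polar decomposition of this measure \citep[Propositions~5.8 and~5.11]{Resnick}; see \citet{Ressel} for an analytic approach. A second route, closely related to \citet{BS}, is offered by \citet[Theorem~2.1]{FdH}. They factorize a probability law that is already known to exist and to satisfy a scaling relation on Borel sets.

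Our aim is to obtain $\bS$ without any of these ingredients. If $\bX$ is max-stable with unit Fr\'echet margins and stable tail dependence function $\ell$, then $\max(\by\bX)$ is distributed as $\ell(\by)$ times a unit Fr\'echet variable. Consequently,
\begin{equation}
\label{eq:idea}
  \expec[\max(\by \bX)^p] = \Gamma(1-p) \, \ell(\by)^p, \qquad 0 < p < 1.
\end{equation}
At $p = 1$, this would be a spectral representation of $\ell$, except that both sides are infinite. Dividing by $\Gamma(1-p)$ turns the left-hand side into an integral against a probability measure on a compact set, and one can then let $p \uparrow 1$.

The components of this argument are not new. The Fr\'echet law of $\max(\by\bX)$ goes back to \citet{dH}, and moment formulas like \eqref{eq:idea} are familiar; see \citet[Example~2.9]{FS} for a related one. Reweighting a vector by its largest component is used in \citet{OSZ} and \citet{RSW}, where it is applied to a spectral generator that is given in advance. Limits of such generators are studied in \citet{AFZ}. The idea of taking moments of order below the index of stability and passing to the limit is borrowed from the theory of symmetric stable laws and isometric embeddings into $L_p$; see \citet{BDK} and \citet{Koldobsky} for that subject. Our contribution is to apply it to the max-stable vector itself, which to our knowledge has not been done to prove the representation theorem.

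Section~\ref{sec:basics} fixes the definitions. The theorem and the construction of $\bS$ are stated in Section~\ref{sec:repr}, followed by a comparison with the earlier routes. The proofs are in Appendix~\ref{app:proofs} and rely on none of the works cited above.

\subsection*{Notation.}
Vectors have length $d$ and are printed in bold; $\be_j$ is the $j$-th unit vector. Arithmetic, exponentials, logarithms, inequalities, and the operations $\wedge$ and $\vee$ act coordinate by coordinate, with $\log 0 = -\infty$ and $e^{-\infty} = 0$. A scalar added to a vector is added to each coordinate. The largest coordinate of $\by$ is $\max(\by)$, and $\eqd$ stands for equality in distribution.

\section{Basics}
\label{sec:basics}

The copula $C$ of a max-stable distribution satisfies $C(\bu^n) = C(\bu)^n$ for all positive integers $n$, and hence, by continuity, for all real $n > 0$. The associated \emph{stable tail dependence function} (stdf) is $\ell(\by) = -\log C(e^{-\by})$. In terms of this function, the condition on $C$ reads
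\begin{equation}
\label{eq:hom}
  \ell(c\by) = c \, \ell(\by), \qquad c \ge 0, \ \by \in [0,\infty)^d.
\end{equation}
Thus $\ell : [0,\infty)^d \to [0,\infty)$ is a stdf if and only if \eqref{eq:hom} holds and there is a random vector $\bX$ with unit Fr\'echet margins, $\Pr[X_j \le x] = e^{-1/x}$ for $x > 0$, such that
\begin{equation}
\label{eq:X}
  \Pr[\max(\by\bX) \le 1] = e^{-\ell(\by)}, \qquad \by \in [0,\infty)^d.
\end{equation}
Indeed, \eqref{eq:X} just says that $\bX$ has copula $C$. Note that $\ell(\be_j) = 1$. We assume nothing else about $\ell$.

Let $\bpi \in (0,1]^d$ satisfy $\ell(\bpi) = 1$. The vector $\log(\bpi\bX)$ is max-stable, with cumulative distribution function (cdf) $G(\bz) = \exp\{-\ell(\bpi e^{-\bz})\}$. As in \citet{RSW}, the standardized GP distribution $\GP(\bone,\bzero,\bpi,\ell)$ is the law on $[-\infty,\infty)^d$ with cdf
\begin{equation}
\label{eq:H}
  H(\bz)
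  = \frac{\log G(\bz \wedge \bzero) - \log G(\bz)}{\log G(\bzero)}
  = \ell(\bpi e^{-(\bz \wedge \bzero)}) - \ell(\bpi e^{-\bz}),
  \qquad \bz \in \reals^d.
\end{equation}
There is at most one such law, because the values of a cdf on $\reals^d$ determine its other values by right-continuity. That there is one will be proved rather than assumed. General scale and shape parameters enter only through the marginal transformation $\bz \mapsto \bm{\sigma}(e^{\bm{\gamma}\bz} - 1)/\bm{\gamma}$ and play no role below.

\section{Stochastic representation}
\label{sec:repr}

The following definition and two theorems are those of \citet{RSW}.

\begin{definition}
\label{def:S}
A \emph{spectral random vector} is a random element $\bS$ of $[-\infty,0]^d$ such that $\max(\bS) = 0$ almost surely and none of its components is almost surely equal to $-\infty$.
\end{definition}

Throughout, $E$ denotes a unit exponential variable independent of the spectral random vector under consideration.

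\begin{theorem}
\label{thm:direct}
Given a spectral random vector $\bS$, put
\begin{equation}
\label{eq:S2piell}
  \bpi = \expec[e^{\bS}], \qquad
  \ell(\by) = \expec[\max(\by e^{\bS}/\bpi)], \quad \by \in [0,\infty)^d.
\end{equation}
Then $\bpi \in (0,1]^d$, the function $\ell$ is a stdf with $\ell(\bpi) = 1$, and $\bS + E \sim \GP(\bone,\bzero,\bpi,\ell)$. The cdf of this law can also be written as
\[
  H(\bz) = 1 - \expec[1 \wedge e^{\max(\bS - \bz)}], \qquad \bz \in \reals^d.
\]
\end{theorem}

\begin{theorem}
\label{thm:converse}
Let $\ell$ be any stdf and let $\bpi \in (0,1]^d$ satisfy $\ell(\bpi) = 1$. Then $\bS + E \sim \GP(\bone,\bzero,\bpi,\ell)$ for some spectral random vector $\bS$. The law of $\bS$ is unique and satisfies \eqref{eq:S2piell}.
\end{theorem}

The proof of Theorem~\ref{thm:converse} builds $\bS$ directly from the vector $\bX$ in \eqref{eq:X}. Put $M = \max(\bpi\bX)$. By \eqref{eq:hom}, \eqref{eq:X} and $\ell(\bpi) = 1$, the variable $M$ is unit Fr\'echet, so that $\expec[M^p] = \Gamma(1-p) < \infty$ for $0 < p < 1$. For such $p$, define a probability measure $\nu_p$ on the compact set $K = \{\bw \in [0,1]^d : \max(\bw) = 1\}$ by
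\begin{equation}
\label{eq:nup}
  \int_K g \, \diff\nu_p = \frac{\expec[g(\bpi\bX/M) \, M^p]}{\expec[M^p]},
  \qquad g : K \to \reals \text{ bounded and measurable}.
\end{equation}

\begin{corollary}
\label{cor:limit}
In Theorem~\ref{thm:converse}, the law of $e^{\bS}$ is the weak limit of $\nu_p$ as $p \uparrow 1$.
\end{corollary}

\begin{remark}[Max-stable distributions]
\label{rem:Dnorm}
For an arbitrary stdf $\ell$, apply Theorem~\ref{thm:converse} with $\bpi = \bone/\ell(\bone)$. Then $\ell(\by) = \expec[\max(\by\bV)]$, where $\bV = e^{\bS}/\bpi$ is bounded and has unit means. This is the representation of \citet{dHR} and \citet{Pickands}, which is equation~(2.10) in \citet{RSW} and the starting point of their proof.
\end{remark}

\begin{remark}[Threshold stability]
The shortest alternative known to us goes through \citet[Theorem~2.1]{FdH}, whose own proof takes only a few lines. Deriving Theorem~\ref{thm:converse} in this way involves four steps:
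\begin{enumerate}
\item[(i)] showing, by a limit argument, that \eqref{eq:H} is the cdf of a random vector $\bZ$;
\item[(ii)] checking on orthants that $\bZ - t$ given $\max(\bZ) > t$ has the law of $\bZ$ for $t \ge 0$, and extending this to Borel sets;
\item[(iii)] deducing that $\max(\bZ)$ is exponential and independent of $\bZ - \max(\bZ)$;
\item[(iv)] recovering $(\bpi,\ell)$ from $H$, in order to obtain \eqref{eq:S2piell}.
\end{enumerate}
The present proof also takes one limit, as in~(i), but that limit is already the spectral law and already satisfies \eqref{eq:S2piell}. Steps (ii)--(iv) therefore disappear.
\end{remark}

\begin{remark}[Mass at $-\infty$]
Each $\nu_p$ is concentrated on vectors with positive coordinates, but the limit need not be. For instance, let $d = 2$, $\ell(\by) = y_1 + y_2$ and $\bpi = (1/2,1/2)$. Identity \eqref{eq:key} below at $\by = \be_1$ and $\by = \be_2$ gives $\int (w_1 \wedge w_2)^p \, \nu_p(\diff\bw) = 2^{1-p} - 1$, which tends to zero. In the limit, $\bS$ equals $(0,-\infty)$ or $(-\infty,0)$, each with probability $1/2$. Since $K$ is closed, such cases require no separate treatment.
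\end{remark}

\appendix

\section{Proofs}
\label{app:proofs}

\subsection*{Proofs for Section~\ref{sec:repr}}

The computation of the cdf of $\bS + E$ is a condensed form of those in \citet[Proposition~2.2]{FdH} and \citet{RSW}, and the uniqueness argument is taken from the latter. The new part is the existence argument in the proof of Theorem~\ref{thm:converse}.

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
By Definition~\ref{def:S}, we have $\bpi \in (0,1]^d$ and $\max(e^{\bS}) = 1$, whence $\ell(\bpi) = 1$. Fix $\bz \in \reals^d$ and put $A = \max(e^{\bS - \bz})$. The event $\{\bS + E \le \bz\}$ equals $\{A \le e^{-E}\}$, and $e^{-E}$ is uniform on $(0,1)$ and independent of $A$. Hence
\[
  \Pr[\bS + E \le \bz] = 1 - \expec[1 \wedge A] = \expec[1 \vee A] - \expec[A].
\]
Since $1 \vee A = \max(e^{\bS}) \vee \max(e^{\bS - \bz}) = \max(e^{\bS - (\bz \wedge \bzero)})$, the right-hand side is the function $H(\bz)$ in \eqref{eq:H}.

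It remains to check that $\ell$ is a stdf. Clearly, $\ell$ is continuous and homogeneous, and $\max(\by) \le \ell(\by) \le y_1 + \cdots + y_d$. As soon as $\bz + \log n \ge \bzero$, we have
\[
  H(\bz + \log n)^n = \{1 - \ell(\bpi e^{-\bz})/n\}^n,
\]
which converges to $G(\bz) = \exp\{-\ell(\bpi e^{-\bz})\}$ as $n \to \infty$. The left-hand side is a cdf, namely that of the componentwise maximum of $n$ independent copies of $\bS + E - \log n$. So the continuous function $G$ has nonnegative increments over rectangles. By the bounds on $\ell$, it tends to $0$ if some $z_j \to -\infty$ and to $1$ if all $z_j \to \infty$. It is therefore the cdf of a random vector $\bY$ in $\reals^d$. The vector $\bX = e^{\bY}/\bpi$ satisfies \eqref{eq:X} for $\by \in (0,\infty)^d$ and, by continuity, for all $\by \in [0,\infty)^d$. Its margins are unit Fr\'echet because $\ell(\be_j) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
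\emph{Existence.} Fix $\by \in [0,\infty)^d$. By \eqref{eq:hom} and \eqref{eq:X}, we have $\Pr[\max(\by\bpi\bX) \le t] = e^{-\ell(\bpi\by)/t}$ for all $t > 0$, that is, $\max(\by\bpi\bX) \eqd \ell(\bpi\by) \, M$. The measures in \eqref{eq:nup} thus satisfy
\begin{equation}
\label{eq:key}
  \int_K \max(\by\bw)^p \, \nu_p(\diff\bw)
  = \frac{\expec[\max(\by\bpi\bX)^p]}{\expec[M^p]}
  = \ell(\bpi\by)^p,
  \qquad 0 < p < 1.
\end{equation}
As $K$ is compact, there is a sequence $p_n \uparrow 1$, not depending on $\by$, along which $\nu_{p_n}$ converges weakly to the law of a random vector $\bW$ in $K$. The integrand in \eqref{eq:key} converges uniformly on $K$ to the continuous function $\max(\by\bw)$, so that
\[
  \expec[\max(\by\bW)] = \ell(\bpi\by), \qquad \by \in [0,\infty)^d.
\]
Taking $\by = \be_j$ gives $\expec[W_j] = \pi_j > 0$. Hence $\bS = \log \bW$ is a spectral random vector satisfying \eqref{eq:S2piell}, and $\bS + E \sim \GP(\bone,\bzero,\bpi,\ell)$ by Theorem~\ref{thm:direct}.

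\emph{Uniqueness.} If $\bS$ is any spectral random vector and $\bZ = \bS + E$, then $\max(\bZ) = E$ and so $\bS = \bZ - \max(\bZ)$ almost surely. The law of $\bZ$ therefore determines that of $\bS$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The existence argument applies to every weak limit point of $\nu_p$ as $p \uparrow 1$. By uniqueness, all limit points equal the law of $e^{\bS}$, and convergence follows by compactness.
\end{proof}

\end{document}
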